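# A short proof of Smilga's theorem on proper affine actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smilga proved that for every noncompact semisimple real Lie group $G$, some nonabelian free subgroup of $G\ltimes\mathfrak g$ has Zariski-dense linear part and acts properly discontinuously on $\mathfrak g$. We give a short proof in which properness follows from ping-pong on the flag manifold and one telescoping sum. The same argument proves Smilga's later sufficient criterion for arbitrary representations.

## 1. Introduction

Let $F$ be a free group of finite rank $k\ge 2$, with word length $|\cdot|$. Fix any norm on each vector space that occurs. As in [S1], semisimple groups are taken to be connected. Section 6 removes this convention from Theorem 1.

**Theorem 1.** *Let $G$ be a noncompact semisimple real Lie group, acting on its Lie algebra $\mathfrak g$ by the adjoint representation. There are a homomorphism $\rho:F\to G\ltimes\mathfrak g$, whose linear part is Zariski-dense in $\operatorname{Ad}G$, and a constant $C$ such that*

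$$|\gamma|\le C\big(\|x\|+\|\rho(\gamma)x\|\big)\qquad\text{for all }\gamma\in F,\ x\in\mathfrak g. \tag{$*$}$$

*In particular, $\rho(F)$ is free, nonabelian, and acts properly discontinuously on $\mathfrak g$.*

The last sentence follows at once from $(*)$. For a compact set $K$, only finitely many $\gamma$ satisfy $\rho(\gamma)K\cap K\neq\emptyset$. The kernel of $\rho$ is therefore finite, hence trivial. So Theorem 1 contains the Main Theorem of [S1].

### Previous work

Margulis [M] proved the case $\mathfrak g=\mathfrak{sl}_2(\mathbb R)$, answering a question of Milnor. Abels, Margulis and Soifer [AMS] extended his method to $\mathrm{SO}(2n,2n-1)$ acting on $\mathbb R^{4n-1}$. Smilga treated all adjoint representations in [S1], and more general representations in [S2, S3].

To my knowledge, Smilga's are the only previous proofs covering every $G$. They follow Margulis's strategy. One proves quantitatively that products of suitable regular affine maps are regular, and then that a vector-valued Margulis invariant is almost additive. An induction extends these estimates to all cyclically reduced words.

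Other methods are known for particular families of groups. These include Drumm's crooked planes [D], the contracting deformations of Danciger, Guéritaud and Kassel [DGK], and the strip deformations of Burelle and Žager Korenjak [BZ]. There are also properness criteria in terms of Margulis invariants, due to Goldman, Labourie and Margulis [GLM], Ghosh and Treib [GT], and, for split groups, Ghosh [Gh]. A related criterion of Kassel and Smilga is described in [Gh, BCS]. To obtain examples from such a criterion, one must still control the invariants of all group elements.

### What is new

The contribution is the proof of properness, Proposition 3. Given a reduced word, we push one auxiliary flag forward through the word and pull another backward. At each stage the two flags define a linear form of bounded norm. Evaluated along the trajectory of any point, these forms increase by more than $1$ at every letter, and this gives $(*)$.

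The auxiliary flags need not be fixed by the word. We therefore never study the eigenspaces, contraction strength or Margulis invariant of a product, and we use no properness criterion or theory of Anosov representations. Nonsplit groups and compact factors need no separate treatment.

The other ingredients are known. The generators are essentially those of [M] and [S1, §6], and the ping-pong is that of Tits [T] and Benoist [B]. The map $\nu$ below is a version of Margulis's neutral vector and of the neutral sections of [GLM, Gh]; a form of Lemma 2(b) appears in [Gh]. The telescoping sum is a discrete relative of Labourie's integral formula for the Margulis invariant [L, GLM]. No result of these papers is used in the proof.

## 2. A vector attached to two flags

We may assume that $G$ is linear, by replacing it with $\operatorname{Ad}G$ and lifting the images of the free generators at the end. Write $gX$ for $\operatorname{Ad}(g)X$, and $\langle\cdot,\cdot\rangle$ for the Killing form.

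We use the following standard notation.

- $\mathfrak a$ is a Cartan subspace and $\mathfrak a^+$ is an open Weyl chamber. Since $G$ is noncompact, $\mathfrak a\ne0$.
- $\mathfrak n^\pm$ is the sum of the positive, respectively negative, restricted root spaces, and $N^\pm=\exp\mathfrak n^\pm$.
- $L$ is the centralizer of $\mathfrak a$ in $G$, and $P^\pm=N^\pm L$, with Lie algebras $\mathfrak p^\pm$.
- $w\in N_G(\mathfrak a)$ represents the longest element of the Weyl group. Thus $w\mathfrak a^+=-\mathfrak a^+$ and $w^2\in L$.

Points of $\mathcal F=G/P^+$ are called *flags*. The flags $\xi_+=P^+$ and $\xi_-=w\xi_+$ have stabilizers $P^+$ and $P^-$, and $w$ exchanges them. We need the following textbook facts from the Bruhat decomposition [Kn, Chapters VII–VIII]:

> $P^+\cap P^-=L$, and $Y\mapsto\exp(Y)\xi_+$ is a homeomorphism from $\mathfrak n^-$ onto an open dense subset of $\mathcal F$.

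Call a pair of flags *transverse* if it lies in the orbit $\mathcal T=G\cdot(\xi_+,\xi_-)$. This relation is symmetric, because $w$ exchanges $\xi_\pm$. Since $\mathfrak g\to\mathfrak g/\mathfrak p^+\oplus\mathfrak g/\mathfrak p^-$ is onto, the orbit map is a submersion. So $\mathcal T$ is open in $\mathcal F\times\mathcal F$ and homeomorphic to $G/L$. The flags transverse to $\xi_-$ form the set $P^-\xi_+=N^-\xi_+$. Hence the flags transverse to any given flag form an open dense set.

Take $H_0\in\mathfrak a^+$ and put $H=H_0-wH_0$. Then $H\in\mathfrak a^+$ and $wH=-H$. The Killing form is positive definite on $\mathfrak a$, so we can rescale to get $\langle H,H\rangle=2$. Since $L$ fixes $H$, the formula

$$\nu(g\xi_+,g\xi_-)=gH$$

defines a continuous $G$-equivariant map $\nu:\mathcal T\to\mathfrak g$.

**Lemma 2.** *Let $(\xi,\eta)\in\mathcal T$.*

*(a) $\nu(\eta,\xi)=-\nu(\xi,\eta)$.*

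*(b) $\langle\nu(\xi,\eta'),\nu(\xi,\eta)\rangle=2$ for every $\eta'$ transverse to $\xi$.*

*(c) As $t\to+\infty$, $\exp(t\nu(\xi,\eta))\,\zeta\to\xi$, uniformly for $\zeta$ in any compact set of flags transverse to $\eta$.*

*Proof.* By equivariance we may assume that $(\xi,\eta)=(\xi_+,\xi_-)$.

(a) This is the identity $wH=-H$.

(b) Write $(\xi_+,\eta')=p(\xi_+,\xi_-)$. Then $p\in P^+$, so $\nu(\xi_+,\eta')=pH\in H+\mathfrak n^+$. Finally, $\mathfrak n^+$ is orthogonal to $H$.

(c) Write $\zeta=\exp(Y)\xi_+$, with $Y$ in a compact subset of $\mathfrak n^-$. Then $\exp(tH)\zeta=\exp(e^{t\operatorname{ad}H}Y)\xi_+$, and $e^{t\operatorname{ad}H}\to0$ on $\mathfrak n^-$. ∎

## 3. The generators

Let $S$ consist of the $k$ free generators of $F$ and their inverses, and write $\bar s=s^{-1}$. Choose pairwise transverse flags $\xi_s$, for $s\in S$. They can be chosen one at a time, since a finite intersection of open dense sets is nonempty. For $t>0$ put

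$$u_s=\nu(\xi_s,\xi_{\bar s}),\qquad g_s=\exp(tu_s),\qquad \rho(s)x=g_sx+u_s .$$

We have $u_{\bar s}=-u_s$ by Lemma 2(a), and $g_su_s=u_s$. Hence $\rho(\bar s)=\rho(s)^{-1}$, and $\rho$ extends to a homomorphism $F\to G\ltimes\mathfrak g$.

By Lemma 2(b), $\langle\nu(\xi_s,\xi_r),u_s\rangle=2$ whenever $r\ne s$. As $\mathcal T$ is open and $\nu$ is continuous, the flags $\xi_s$ have compact neighbourhoods $U_s$ such that

$$U_s\times U_r\subset\mathcal T\quad\text{and}\quad\langle\nu(\cdot,\cdot),u_s\rangle>1\ \text{ on }U_s\times U_r\qquad(r\ne s). \tag{1}$$

These neighbourhoods do not depend on $t$. For $r\neq\bar s$, every flag in $U_r$ is transverse to $\xi_{\bar s}$. By Lemma 2(c), we can therefore fix $t$ so large that

$$g_sU_r\subset\operatorname{int}U_s\qquad(r\ne\bar s). \tag{2}$$

From now on the sets $U_s$ are fixed.

## 4. Properness

**Proposition 3.** *Let $\rho:F\to G\ltimes\mathfrak g$ be any homomorphism, and write $\rho(s)x=g_sx+u_s$ for $s\in S$. If (1) and (2) hold, then so does $(*)$.*

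*Proof.* Let $C$ be the maximum norm of the linear form $\langle\nu(\xi,\eta),\cdot\rangle$, as $(\xi,\eta)$ ranges over the compact set $\bigcup_{r\ne s}U_s\times U_r$.

Let $\gamma=s_n\cdots s_1$ be a reduced word with $n\ge1$, and let $x\in\mathfrak g$. Put $x_0=x$ and $x_j=\rho(s_j)x_{j-1}$, so that $x_n=\rho(\gamma)x$. Also put $s_0=s_1$ and $s_{n+1}=s_n$, so that $s_j\ne\bar s_{j+1}$ for $0\le j\le n$.

Pick any flags $\alpha_0\in U_{s_0}$ and $\beta_n\in U_{\bar s_{n+1}}$. Push the first forward and pull the second backward:

$$\alpha_j=g_{s_j}\alpha_{j-1},\qquad\beta_{j-1}=g_{\bar s_j}\beta_j\qquad(1\le j\le n).$$

By (2), with increasing induction for $\alpha_j$ and decreasing induction for $\beta_j$,

$$(\alpha_j,\beta_j)\in U_{s_j}\times U_{\bar s_{j+1}}\qquad(0\le j\le n).$$

The two indices are distinct. So by (1), $\nu_j=\nu(\alpha_j,\beta_j)$ is defined and $\langle\nu_j,u_{s_j}\rangle>1$.

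Since $g_{s_j}$ maps $(\alpha_{j-1},\beta_{j-1})$ to $(\alpha_j,\beta_j)$, we have $\nu_j=g_{s_j}\nu_{j-1}$. Invariance of the Killing form gives

$$\langle\nu_j,x_j\rangle=\langle\nu_j,g_{s_j}x_{j-1}\rangle+\langle\nu_j,u_{s_j}\rangle>\langle\nu_{j-1},x_{j-1}\rangle+1 .$$

Summing over $j=1,\dots,n$, we obtain

$$n<\langle\nu_n,x_n\rangle-\langle\nu_0,x_0\rangle\le C\big(\|\rho(\gamma)x\|+\|x\|\big).\qquad∎$$

## 5. Zariski density

It remains to perturb the generators. The following fact is well known, and we include a proof. We use that $G$ is the identity component of a real algebraic group, and that real algebraic groups have finitely many connected components.

**Lemma 4.** *The tuples $(h_1,\dots,h_k)$ that generate a Zariski-dense subgroup of $G$ are dense in $G^k$.*

*Proof.* Let $\Lambda$ be the group generated by the tuple, and let $\mathcal A\subset\operatorname{End}(\mathfrak g)$ be the linear span of $\operatorname{Ad}G$. Consider two conditions:

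(i) $\operatorname{Ad}\Lambda$ spans $\mathcal A$.

(ii) No positive power of $h_1$ acts trivially on a simple ideal of $\mathfrak g$.

*These conditions imply Zariski density.* Let $Z$ be the Zariski closure of $\Lambda$, with Lie algebra $\mathfrak z\subset\mathfrak g$. This subalgebra is $\Lambda$-invariant, so it is an ideal by (i). Some positive power of $h_1$ lies in the identity component of $Z$, and so acts trivially on every simple ideal not contained in $\mathfrak z$. By (ii), $\mathfrak z=\mathfrak g$. Hence $Z\supset G$.

*They hold on a dense set.* Choose $X_1,\dots,X_k$ generating $\mathfrak g$ as a Lie algebra. For $k\ge\dim\mathfrak g$, which suffices for the theorem of [S1], take a spanning set. For smaller $k$, use Kuranishi's theorem [Ku] that every real semisimple Lie algebra is generated by two elements.

Scale the $X_i$ to be small and take $h_i=\exp X_i$. The span of $\operatorname{Ad}\Lambda$ is then a finite-dimensional algebra containing each $\operatorname{ad}X_i=\log\operatorname{Ad}h_i$. It therefore contains $\operatorname{ad}\mathfrak g$, and hence $\operatorname{Ad}G$. So there are finitely many words whose images under $\operatorname{Ad}$, at this tuple, form a basis of $\mathcal A$. As the tuple varies, their determinant in a fixed basis of $\mathcal A$ is a nonzero analytic function on $G^k$. Condition (i) holds wherever this function does not vanish.

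For each $m\ge1$ and each simple ideal $\mathfrak s$, the analytic equation $\operatorname{Ad}(h_1)^m|_{\mathfrak s}=\mathrm{id}$ fails at $h_1=\exp X$ for small nonzero $X\in\mathfrak s$.

Thus (i) and (ii) hold outside countably many proper analytic subsets of the connected manifold $G^k$. These subsets are closed and nowhere dense, so Baire's theorem finishes the proof. ∎

**Proof of Theorem 1.** Because the sets $U_s$ are compact, (1) and (2) define an open subset of $\operatorname{Hom}(F,G\ltimes\mathfrak g)=(G\ltimes\mathfrak g)^k$. It is nonempty by Section 3. By Lemma 4 it contains a homomorphism with Zariski-dense linear part. By Proposition 3 this homomorphism satisfies $(*)$. ∎

## 6. Two extensions

### Other representations

The same proof gives the main theorem of [S3], again with the bound $(*)$.

**Theorem 5.** *Let $V$ be a finite-dimensional real vector space and let $G\subset\mathrm{GL}(V)$ be a connected semisimple group. Suppose that some $v\in V$ is fixed by $L$ but not by $w$. Then there is a homomorphism $\rho:F\to G\ltimes V$ whose linear part is Zariski-dense in $G$ and which satisfies $(*)$ for all $x\in V$. In particular, $\rho$ is injective and $\rho(F)$ acts properly discontinuously on $V$.*

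*Proof.* Since $w\notin L$, the group $G$ is noncompact and Section 2 applies. The vector $u=v-wv$ is nonzero, is fixed by $L$, and satisfies $wu=-u$.

Decompose $V=\bigoplus_\lambda V_\lambda$ into weight spaces for $\mathfrak a$; then $u\in V_0$. Choose a linear form $\ell$ with $\ell(u)=2$ that vanishes on $V_\lambda$ for all $\lambda\ne0$. We have $L=M\exp\mathfrak a$, where $M$ is compact and preserves each $V_\lambda$. After averaging over $M$, we may assume that $\ell$ is also $L$-invariant. We obtain continuous equivariant maps $\sigma:\mathcal T\to V$ and $\varphi:\mathcal T\to V^*$ by setting

$$\sigma(g\xi_+,g\xi_-)=gu,\qquad\varphi(g\xi_+,g\xi_-)=\ell\circ g^{-1}.$$

They satisfy the analogues of Lemma 2(a) and (b):

$$\sigma(\eta,\xi)=-\sigma(\xi,\eta),\qquad\varphi(\xi,\eta')\big(\sigma(\xi,\eta)\big)=2.$$

The first identity is $wu=-u$. The second holds because, for $p\in P^+$,

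$$p^{-1}u-u\in\bigoplus_{\lambda(H)>0}V_\lambda\subset\ker\ell .$$

Keep the linear parts $g_s=\exp(t\nu(\xi_s,\xi_{\bar s}))$ of Section 3, and take $u_s=\sigma(\xi_s,\xi_{\bar s})$ as translation parts. Then $u_{\bar s}=-u_s$. Also $g_su_s=u_s$, because $\exp(tH)$ fixes $u$. Sections 3–5 now apply unchanged, with the linear form $\varphi(\xi,\eta)$ in place of $\langle\nu(\xi,\eta),\cdot\rangle$. ∎

### Disconnected groups

Theorem 1 also holds, for $k$ large enough, when $G$ is disconnected with noncompact semisimple identity component $G^0$. As before we may assume $G\subset\operatorname{Aut}\mathfrak g$, so that $G$ has finitely many components. It acts on the flag manifold $\mathcal F$ of $G^0$, viewed as the set of minimal parabolic subalgebras.

All Weyl chambers in $\mathfrak g$ are conjugate under $G^0$. So each component of $G$ contains an element $m$ preserving $\mathfrak a^+$, and such an $m$ fixes $\xi_+$ and $\xi_-$. Take $H$ to be a positive multiple of the Killing dual of the sum of the positive restricted roots. Then $H\in\mathfrak a^+$, $wH=-H$, and every such $m$ fixes $H$. Hence $\nu$ is equivariant under all of $G$.

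In Section 3, use two generators as before, together with one further generator $b$ for each component. Give it the linear part $g_b=m_b\exp(tu_b)$, where $m_b$ lies in that component and fixes $\xi_b$ and $\xi_{\bar b}$. A suitable $G^0$-conjugate of $m$ will do. Since $m_b$ fixes $u_b$, the inverse of $\rho(b)$ has linear part $m_b^{-1}\exp(tu_{\bar b})$ and translation part $u_{\bar b}$. Condition (1) is unchanged, and (2) still holds for large $t$.

Finally, perturb the first two generators using Lemma 4. The Zariski closure of the linear part then contains $G^0$ and meets every component of $G$, so it contains $G$. Proposition 3 applies as before.
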